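\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\def\NE{\overline{NE}}
\def\M{\overline{M}}

\begin{document}
\title[Mori cones and sum-free partitions]{\textbf{The Mori cones of moduli spaces of pointed curves and sum-free partitions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\textbf{Introduction}}

This paper enlarges the set of pairs $(g,n)$ for which the Mori cone of $\M_{g,n}$ is known. Write $F(g,n)$ for the assertion that $\NE_1(\M_{g,n})$ is generated by the one-dimensional boundary strata, the {\sl $F$-curves}. Equivalently, every {\sl $F$-divisor}, that is, every divisor of nonnegative degree on all $F$-curves, is nef. The $F$-conjecture predicted this for all $g$ and $n$. Alexeev has shown that $F(0,n)$ fails for large $n$ in every characteristic (cf. \cite{A1}, \cite{A2}), so the problem is now to find the range in which it holds.

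We work over an algebraically closed field of characteristic different from $2$ and assume that $g+n\geq 4$. Our main result is the following:

\begin{theorem}\label{main}
The cone $\NE_1(\M_{g,n})$ is generated by $F$-curves when $n\leq 7$ and $g\leq g_n$, where
\[
\begin{array}{c|cccccccc}
n&0&1&2&3&4&5&6&7\\ \hline
g_n&80&63&48&35&23&13&6&2
\end{array}
\]
The same holds for $\M_g$ when $g=82,84,86,88,90$ or $92$.
\end{theorem}

Farkas and Gibney proved this for $n=0$, $g\leq 13$, for $n=1$, $g\leq 8$, and for $\M_{6,2}$ (cf. \cite{FG}). Fontanari added further pointed cases (cf. \cite{Fo}). For $n=0$ the bound was raised to $24$ by Gibney, to $35$ by Fedorchuk and to $44$ by Fedorchuk and Mellit, who also proved $F(0,8)$ (cf. \cite{G}, \cite{Fe1}, \cite{FM}). The best previous bounds are due to Fedorchuk \cite{Fe2}: they are $80$, $53$ and $36$ for $n=0,1,2$. We know that work only through the account in \cite{A1}, Section 1.1, and cannot compare its method with ours. For $n=3,\ldots,7$ the range recorded there is $g+n\leq 8$, although the argument of \cite{FM} would give the bounds $20,14,9,5,2$. Thus Theorem \ref{main} improves the bound for each $n$ from $1$ to $6$, and gives six unpointed cases beyond genus $80$.

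By the bridge theorem of Gibney, Keel and Morrison (cf. \cite{GKM}), $F(g,n)$ is a statement about $S_g$-invariant divisors on $\M_{0,g+n}$. A partition of the $g+n$ points into $m\geq 3$ blocks determines a {\sl boundary restriction} $\M_{0,m}\rightarrow \M_{0,g+n}$, which attaches a fixed rational tail for each block. Call a block {\sl pure} if all its points are among the $g$ that are permuted. Call the partition {\sl sum-free} if its pure blocks have distinct sizes and none of these sizes is the sum of two others. Only such partitions matter:

\begin{theorem}\label{reduction}
An $S_g$-invariant $F$-divisor on $\M_{0,g+n}$ is nef if and only if its pullback under the boundary restriction of every sum-free partition is nef.
\end{theorem}

The reduction to blocks of distinct sizes is the ascent lemma of \cite{Fe1} and \cite{FM}, which is the model for our argument. The additional step is an identity that removes three blocks of sizes $a$, $b$ and $a+b$. Theorem \ref{main} then follows from $F(0,8)$ and a count of sum-free partitions.

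In the other direction, we show how much of the genus zero problem is contained in $F(g,n)$. Put $\ell(g)=\lfloor\log_2(g+1)\rfloor$, and regard $F(0,m)$ as true for $m\leq 3$.

\begin{theorem}\label{extension}
Suppose that $m=n+\ell(g)\geq 4$. There is a boundary restriction $\nu:\M_{0,m}\rightarrow \M_{0,g+n}$ such that every $F$-divisor on $\M_{0,m}$ is the pullback of an $S_g$-invariant $F$-divisor. In particular $F(g,n)$ implies $F(0,n+\ell(g))$.
\end{theorem}

Fedorchuk and Mellit proved such a statement for $n=0$ and suitable $g$ divisible by $m-1$ distinct primes, and we borrow their method of correcting an arbitrary extension. For $m=9$ their genus is at least $9699690$, whereas Theorem \ref{extension} applies to every $g\geq 511$. Together with \cite{A1}, the theorem shows that in characteristic zero $F(g,n)$ holds for only finitely many pairs $(g,n)$. In small genus our two results meet:

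\begin{corollary*}
If $1\leq g\leq 13$, $15\leq g\leq 23$ or $31\leq g\leq 35$, then for every $n$ the assertions $F(g,n)$ and $F(0,n+\ell(g))$ are equivalent.
\end{corollary*}

Theorem \ref{extension} also shows that for $n\geq 5$ no case can be added to Theorem \ref{main} in positive genus, except possibly $\M_{14,5}$, without proving the open assertion $F(0,9)$.

It is natural to ask whether the equivalence in the Corollary holds in every genus. This would give $F(g,0)$ for all $g\leq 510$. We have not been able to decide it, and $g=81$ remains the first open unpointed case.

\section{\textbf{Generalities on divisors in genus zero}}

All divisor classes have rational coefficients. For a finite set $X$ with $|X|\geq 3$, let $\M_{0,X}$ be the moduli space of stable rational curves marked by $X$. It has cotangent classes $\psi_x$ and boundary divisors $\Delta_S=\Delta_{S^c}$, of class $\delta_S$, where $|S|,|S^c|\geq 2$. Each partition of $X$ into four nonempty sets gives the class $F_{I,J,K,L}$ of an $F$-curve. The $\delta_S$ span the Picard group, and a divisor class is determined by its degrees on $F$-curves (cf. \cite{Ke}). For a three-element set $T\subset X$ and $x\in T$ one has (cf. \cite{AC})
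\begin{equation}\label{psi}
\psi_x\equiv\sum_{S\cap T=\{x\},\ |S|\geq 2}\delta_S.
\end{equation}

\begin{definition}
A cut function on $X$ is a $\mathbb Q$-valued function $f$ on the subsets of $X$ with $f(\emptyset)=0$ and $f(S)=f(S^c)$. Its divisor class is
\[
D_f:=\sum_{x\in X}f(\{x\})\psi_x-\sum f(S)\delta_S,
\]
where each boundary divisor occurs once in the second sum.
\end{definition}

Every class has the form $D_f$. By averaging, a class invariant under a group of permutations comes from an invariant $f$. For disjoint $I,J,K\subset X$ set
\begin{multline*}
\partial f(I,J,K):=f(I)+f(J)+f(K)+f(I\cup J\cup K)\\
-f(I\cup J)-f(I\cup K)-f(J\cup K).
\end{multline*}
Let $L$ be the complement of $I\cup J\cup K$. If one of $I,J,K,L$ is empty, this expression vanishes. Otherwise (cf. \cite{GKM}, Theorem 2.1)
\begin{equation}\label{degree}
D_f\cdot F_{I,J,K,L}=\partial f(I,J,K).
\end{equation}
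Hence $D_f$ is an $F$-divisor exactly when $\partial f\geq 0$ on all disjoint triples.

It is convenient to allow partitions with empty blocks. Given any map $u:X\rightarrow Y$ with $|Y|\geq 3$ and a class $D=D_f$, let $D(u)$ be the class on $\M_{0,Y}$ of the cut function $S\mapsto f(u^{-1}S)$. By (\ref{degree}) it depends only on $D$ and $u$, and it is an $F$-divisor if $D$ is. When $u$ is onto, we write $\nu_u:\M_{0,Y}\rightarrow\M_{0,X}$ for the boundary restriction whose blocks are the fibres of $u$.

\begin{lemma}\label{pullback}
\begin{enumerate}
\item If $u$ is onto, then $D(u)=\nu_u^*D$.
\item If $|Y|\geq 4$ and $u$ factors through $u':X\rightarrow Y-\{y\}$, then $D(u)=\pi_y^*D(u')$, where $\pi_y$ forgets the point $y$.
\item The restriction of $D(u)$ to $\Delta_S\cong\M_{0,S\cup\{*\}}\times\M_{0,S^c\cup\{*\}}$ is the sum of the pullbacks of $D(u_1)$ and $D(u_2)$ from the two factors. Here $u_1$ and $u_2$ are obtained from $u$ by collapsing $S^c$, respectively $S$, to a point.
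\end{enumerate}
\end{lemma}

\begin{proof}
The map $\nu_u$ sends $F_{I,J,K,L}$ to the $F$-class given by the four preimages. The map $\pi_y$ contracts $F_{I,J,K,L}$ if $\{y\}$ is one of the parts, and otherwise sends it isomorphically to the $F$-curve obtained by deleting $y$. So the first two statements follow from (\ref{degree}). A divisor class on $\Delta_S$ is a sum of pullbacks from the factors (cf. \cite{GKM}, Lemma 1.1). The inclusion of either factor in $\M_{0,Y}$ is a boundary restriction, so the third statement follows from the first.
\end{proof}

Pulling back by $\pi_y$ preserves $F$-divisors and $\pi_y$ is surjective, so $F(0,m)$ implies $F(0,m')$ for $m'\leq m$. We shall use two results from the literature. The first is contained in \cite{GKM}, Theorems 0.3 and 0.7.

\begin{prop}\label{bridge}
The assertion $F(g,n)$ holds if and only if every $S_g$-invariant $F$-divisor on $\M_{0,g+n}$ is nef.
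\end{prop}

The second is proved in \cite{FG} for $m\leq 6$, in \cite{L} for $m=7$, and, with the aid of a computer, in \cite{FM}, Theorem 1.3, for $m=8$.

\begin{prop}\label{eight}
For $m\leq 8$ every $F$-divisor on $\M_{0,m}$ is nef and is equivalent to an effective combination of boundary divisors.
\end{prop}

From now on $X=G\sqcup N$, where $|G|=g$, $|N|=n$ and $S_g$ permutes $G$. A subset of $X$ is pure if it is nonempty and contained in $G$.

\section{\textbf{The reduction to sum-free partitions}}

Let $u:X\rightarrow Y$ be onto, with $|Y|\geq 4$, and suppose that its fibres do not form a sum-free partition. Then there are disjoint nonempty subsets $T_+,T_-\subset Y$ such that
\[
|T_+|+|T_-|\leq 3,\qquad |u^{-1}T_+|=|u^{-1}T_-|,
\]
and all fibres over $T_+\cup T_-$ are pure. Redistributing the points of $u^{-1}T_-$, we obtain a map $u_+:X\rightarrow Y$ whose fibres over $T_-$ are empty, whose fibres over $T_+$ are twice as large as those of $u$, and whose other fibres are unchanged. Define $u_-$ by exchanging the roles of $T_+$ and $T_-$. Neither $u_+$ nor $u_-$ is onto.

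\begin{prop}\label{identity}
If $D$ is an $S_g$-invariant $F$-divisor on $\M_{0,X}$, then
\[
2D(u)\equiv D(u_+)+D(u_-)+E,
\]
where $E$ is an effective combination of boundary divisors of $\M_{0,Y}$.
\end{prop}

\begin{proof}
Write $D=D_f$ with $f$ invariant. Then $2D(u)-D(u_+)-D(u_-)=D_h$, where
\[
h(S):=2f(u^{-1}S)-f(u_+^{-1}S)-f(u_-^{-1}S).
\]
Choose a three-element set $T\subset Y$ containing $T_+\cup T_-$. If $S$ contains $T$ or is disjoint from it, then $h(S)=0$. Every other boundary divisor has exactly one side which meets $T$ in a single point. Therefore (\ref{psi}) gives
\begin{equation}\label{E}
D_h\equiv\sum_{x\in T}\ \sum_{S\cap T=\{x\},\ |S|\geq 2}\bigl(h(\{x\})-h(S)\bigr)\delta_S.
\end{equation}

We check that these coefficients are nonnegative. Fix $x$ and $S$ as in (\ref{E}). If $x\notin T_+\cup T_-$, then $h(\{x\})=h(S)=0$. Otherwise one of $u_+,u_-$ has empty fibre over $x$. The fibre of the other is a disjoint union $P\cup P'$ of two pure sets, each of the same size as $u^{-1}(x)$. The set $S-\{x\}$ has the same preimage $A$ under all three maps. By the invariance of $f$,
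\begin{align*}
h(\{x\})&=f(P)+f(P')-f(P\cup P'),\\
h(S)&=f(A\cup P)+f(A\cup P')-f(A)-f(A\cup P\cup P').
\end{align*}
Hence $h(\{x\})-h(S)=\partial f(A,P,P')\geq 0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{reduction}}.
Pullbacks of nef divisors are nef. Conversely, let $D$ be an invariant $F$-divisor whose sum-free pullbacks are nef. We prove by induction on $|Y|$ that $D(u)$ is nef for every map $u:X\rightarrow Y$. The identity map then gives the theorem.

For $|Y|=3$ the moduli space is a point, so let $|Y|\geq 4$. If $u$ is not onto, we apply Lemma \ref{pullback}(2) and induction. If $u$ is onto and its fibres form a sum-free partition, we apply Lemma \ref{pullback}(1) and the hypothesis.

In the remaining case Proposition \ref{identity} applies. The classes $D(u_+)$ and $D(u_-)$ are nef, because $u_+$ and $u_-$ are not onto. So $D(u)$ has nonnegative degree on every irreducible curve not contained in the boundary. Its restriction to each boundary divisor is nef by Lemma \ref{pullback}(3) and induction. Thus $D(u)$ is nef.
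\hfill$\Box$

\vskip 6pt
\noindent\textbf{Remark.} The pullback of a boundary divisor under a forgetful map is a sum of boundary divisors. The same induction therefore shows that if the sum-free pullbacks of $D$ are effective combinations of boundary classes, then so is every $D(u)$, including $D$ itself.

\section{\textbf{The Mori cone of $\M_{g,n}$}}

We now bound the number of blocks in a sum-free partition. We call a set of positive integers {\sl sum-free} if no element is the sum of two distinct elements. Thus $\{1,2,4\}$ is allowed; such sets are often called weakly sum-free. Let $s(k)$ be the least possible sum of a sum-free set with $k$ elements.

\begin{lemma}\label{minsum}
We have $s(k)=1,3,7,14,24$ for $k=1,\ldots,5$, and $s(k)=k^2$ for $k\geq 6$.
\end{lemma}

\begin{proof}
Let $k\geq 2$. The first $k$ odd numbers form a sum-free set, and so do the first $k$ terms of $1,2,4,7,10,13,\ldots$. Their sums are $k^2$ and $(3k^2-7k+8)/2$, and the smaller of the two is the stated value.

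Let $A=\{a_1<\cdots<a_k\}$ be sum-free. If $1,2\in A$, then $3\notin A$ and any two larger elements differ by at least $3$. So $A$ is termwise at least as large as the second example.

Suppose that $\{1,2\}\not\subset A$. We show that the sum of $A$ is at least $k^2$. Each of the sets $\{t,a_j-t\}$, $1\leq t\leq a_j/2$, contains at most one element of $A$, so $a_j\geq 2j-2$. If $a_j\geq 2j-1$ for all $j$, we are done. Otherwise take the largest $j$ with $a_j=2j-2$ and put $d=j-1$. Then $A$ contains exactly one element of each set $\{t,2d-t\}$, $1\leq t\leq d$. In particular $d\in A$.

Suppose that $t\in A$ and $t<d$. Then $d+t\notin A$, so $d-t\in A$, which forces $d=2t$. Thus $t$ is the only element of $A$ below $d$, and $t\geq 2$ because $\{1,2\}\not\subset A$. Since $d-1$ and $t-1$ are not in $A$, both $d+1$ and $d+t+1$ are. They differ by $t$, a contradiction.

Hence $A$ begins with $d,d+1,\ldots,2d$, where $d\geq 2$. These elements have sum $3d(d+1)/2\geq j^2$, and $a_i\geq 2i-1$ for $i>j$.
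\end{proof}

For unpointed curves we can also use parity.

\begin{lemma}\label{odd}
A sum-free set with at least nine elements and sum at most $92$ consists of nine odd numbers.
\end{lemma}

\begin{proof}
Since $s(10)=100$, the set is $A=\{a_1<\cdots<a_9\}$. We assume that it has an even element and show that its sum is at least $93$. If $d\in A$, then no two elements larger than $d$ differ by $d$. This gives the following spacing rules.
\begin{enumerate}
\item[(a)] If $d\in A$ and $a_j>d$, then $a_{j+d}\geq a_j+2d$. Indeed, $2d$ consecutive integers split into $d$ pairs of difference $d$.
\item[(b)] If $d,d+1\in A$ and $a_j>d+1$, then $a_{j+d}\geq a_j+2d+1$. Indeed, the differences $d$ and $d+1$ join $2d+1$ consecutive integers into a cycle, and at most $d$ of its vertices are pairwise nonadjacent.
\item[(c)] If $2,4\in A$ and $a_j>4$, then $a_{j+2}\geq a_j+6$, since two of $a_j,a_{j+1},a_{j+2}$ have the same parity.
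\item[(d)] If $1,4\in A$ and $a_j>4$, then $a_{j+2}\geq a_j+5$, since the two gaps are at least $2$ and are not both $2$.
\item[(e)] If $1,3,6\in A$ and $a_j>6$, then $a_{j+3}\geq a_j+8$, since each of the three gaps is $2$ or at least $4$, and they are not all $2$.
\end{enumerate}

Suppose first that $a_1=1$ and $a_2\geq 3$. The numbers $b_i:=a_i-(2i-1)$ are then nonnegative and nondecreasing. Let $a_j$ be the first even element. The $j-1$ earlier elements lie in different sets $\{t,a_j-t\}$ with $t$ odd, so $j-1\leq(a_j+2)/4$. Thus $b_j\geq 2j-5$, and $b_j$ is odd. The sum of $A$ is at least $81+(10-j)b_j$, which is at least $94$ unless $j\leq 3$ and $b_j=1$. In that case $A$ begins with $1,4$ or with $1,3,6$.

The table lists these two cases and all the others. Its lower bounds follow by omitting sums of two initial elements and applying the indicated rule.
\[
\begin{array}{l|l|l|r}
A\mbox{ begins with}&\mbox{rule}&\mbox{lower bounds for }a_1,\ldots,a_9&\mbox{sum}\\ \hline
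1,2&\mbox{(b), }d=1&1,2,4,7,10,13,16,19,22&94\\
1,3,6&\mbox{(e)}&1,3,6,8,10,12,16,18,20&94\\
1,4&\mbox{(d)}&1,4,6,8,11,13,16,18,21&98\\
2,3,4&\mbox{(c)}&2,3,4,8,9,14,15,20,21&96\\
2,3;\ a_3\geq 6&\mbox{(b), }d=2&2,3,6,7,11,12,16,17,21&95\\
2,4&\mbox{(c)}&2,4,5,6,11,12,17,18,23&98\\
2;\ a_2\geq 5&\mbox{(a), }d=2&2,5,6,9,10,13,14,17,18&94\\
3,4,5,6&\mbox{(b), }d=3&3,4,5,6,12,13,14,19,20&96\\
3,4,5;\ a_4\geq 10&\mbox{(b), }d=3&3,4,5,10,11,12,17,18,19&99\\
3,4;\ a_3\geq 6&\mbox{(b), }d=3&3,4,6,8,9,13,15,16,20&94\\
3;\ a_2\geq 5&\mbox{(a), }d=3&3,5,6,7,11,12,13,17,18&92\\
4,5,6,7,8&&4,5,6,7,8,16,17,18,19&100\\
4,5;\ a_5\geq 10&\mbox{(a), }d=4&4,5,6,7,10,13,14,15,18&92\\
4;\ a_2\geq 6&\mbox{(a), }d=4&4,6,7,8,9,14,15,16,17&96\\
5&\mbox{(a), }d=5&5,6,7,8,9,10,16,17,18&96\\
6&\mbox{(a), }d=6&6,7,8,9,10,11,12,19,20&102\\
a_1\geq 7&&7,8,9,10,11,12,13,14,15&99
\end{array}
\]
The second and third rows also use (a) with $d=1$. In the two rows with sum $92$ the bounds cannot all be attained, since $5+6=11$ and $4+6=10$. So the sum of $A$ is at least $93$ in every case.
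\end{proof}

\noindent\emph{Proof of Theorem \ref{main}}.
Consider a sum-free partition of $X$ into $m$ blocks. At most $n$ blocks meet $N$, and the sizes of the others form a sum-free set with sum at most $g$. If $g<s(k+1)$, it follows that $m\leq n+k$. Proposition \ref{bridge} and Theorem \ref{reduction} therefore give
\begin{equation}\label{implication}
F(0,n+k)\ \Longrightarrow\ F(g,n)\qquad\mbox{for all } g<s(k+1).
\end{equation}
By Proposition \ref{eight} we may take $k=8-n$, and Lemma \ref{minsum} gives $s(9-n)=g_n+1$.

Now let $n=0$ and let $g\leq 92$ be even. The sizes of the blocks form a sum-free set with sum exactly $g$. Nine odd numbers have an odd sum, so $m\leq 8$ by Lemma \ref{odd}. We conclude as before.
\hfill$\Box$

\vskip 6pt
\noindent\textbf{Remark.} For odd $g$ between $81$ and $91$, the proof reduces $F(g,0)$ to the partitions of $g$ into nine distinct odd parts. For $g=81$ the only one is $1+3+\cdots+17$.

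The case $m=8$ of Proposition \ref{eight} is the only computer calculation that we need. Starting instead from the theorem of Keel and McKernan that $F(0,7)$ holds in characteristic zero (cf. \cite{KMcK}), the implication (\ref{implication}) gives $F(g,n)$ for $n\leq 6$ and $g\leq g_{n+1}$. This includes $\M_g$ for $g\leq 63$.

\section{\textbf{The extension of $F$-divisors}}

In this section we prove Theorem \ref{extension}. We first extend a given $F$-divisor to an invariant class, and then add $F$-divisors that vanish on the image of $\nu$. As in \cite{FM}, the divisors added are multiples of Fakhruddin's level one conformal block divisors (cf. \cite{Fak}). We include the short computation of their degrees.

Let $\langle t\rangle\in[0,1)$ be the fractional part of $t$. Given rational weights $\omega=(\omega_x)_{x\in X}$ with integral sum, write $\omega(S)=\sum_{x\in S}\omega_x$. Let $H_\omega$ be the class of the cut function
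\[
S\longmapsto\langle\omega(S)\rangle\bigl(1-\langle\omega(S)\rangle\bigr).
\]

\begin{lemma}\label{levelone}
The class $H_\omega$ is an $F$-divisor. It has positive degree on $F_{I,J,K,L}$ exactly when the fractional parts of $\omega(I),\omega(J),\omega(K),\omega(L)$ are all nonzero and have sum $2$. If $u:X\rightarrow Y$ is onto and
\[
\sum_{y\neq r}\langle\omega(u^{-1}(y))\rangle<1
\]
for some $r\in Y$, then $\nu_u^*H_\omega=0$.
\end{lemma}

\begin{proof}
Let $\alpha_1\leq\cdots\leq\alpha_4$ be the four fractional parts. Their sum is $0,1,2$ or $3$. If it is at most $1$, then (\ref{degree}) is a third difference of the quadratic $t(1-t)$, so it vanishes. The case of sum $3$ reduces to this one on replacing $\omega$ by $-\omega$. If the sum is $2$, we use that
\[
\langle t\rangle(1-\langle t\rangle)=t(2-t)-\min(t,2-t)\qquad\mbox{for } 0\leq t\leq 2.
\]
The quadratic again contributes nothing, and the degree is
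\[
(\alpha_1+\alpha_2)+(\alpha_1+\alpha_3)+\min(\alpha_1+\alpha_4,\alpha_2+\alpha_3)-2=2\min(\alpha_1,1-\alpha_4).
\]
This proves the first two statements. Under the last hypothesis, on the image of any $F$-curve of $\M_{0,Y}$ three of the $\alpha_i$ have sum less than $1$. So the degree is zero.
\end{proof}

\noindent\emph{Proof of Theorem \ref{extension}}.
Let $\nu$ be a boundary restriction and $D$ an $F$-divisor on its source. To extend $D$ to an invariant $F$-divisor it is enough to find:
\begin{enumerate}
\item[(i)] an invariant class $D'$ with $\nu^*D'=D$;
\item[(ii)] for each $F$-curve $C$ with $D'\cdot C<0$, an invariant $F$-divisor $H$ with $\nu^*H=0$ and $H\cdot C>0$.
\end{enumerate}
Indeed, there are finitely many $F$-curves, so we can add a large multiple of the sum of these $H$ to $D'$. Write $\ell=\ell(g)$.

\vskip 4pt
\noindent\textbf{1. The case $n\geq 1$.} Fix $r\in N$ and put $Y=\{p_0,\ldots,p_{\ell-1}\}\sqcup N$. Let $u:X\rightarrow Y$ be the identity on $N$, send $2^i$ points of $G$ to $p_i$, and send the remaining $g-2^\ell+1$ points of $G$ to $r$. We take $\nu=\nu_u$.

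Let $D=D_f$ be an $F$-divisor on $\M_{0,Y}$. For $S\subset X-\{r\}$, let $\beta(S)\subset Y$ consist of $S\cap N$ together with those $p_i$, $i<\ell$, for which $2^i$ occurs in the binary expansion of $|S\cap G|$. Setting $f'(S)=f'(S^c)=f(\beta(S))$ defines an invariant cut function on $X$. Since $\beta(u^{-1}T)=T$ for $T\subset Y-\{r\}$, the class $D'=D_{f'}$ satisfies (i).

Consider $C=F_{I,J,K,L}$ with $r\in L$, and let $a,b,c$ be the numbers of points of $G$ in $I,J,K$. Suppose that no $2^i$ with $i<\ell$ occurs in two of the binary expansions of $a,b,c$. Then adding these numbers produces no carries in the lowest $\ell$ places. So $\beta(I),\beta(J),\beta(K)$ are disjoint, and $\beta$ takes unions of $I,J,K$ to the corresponding unions. Hence
\[
D'\cdot C=\partial f\bigl(\beta(I),\beta(J),\beta(K)\bigr)\geq 0.
\]

Otherwise let $i<\ell$ be least such that $2^i$ occurs at least twice, and put $q=2^{i+1}$. A bar will denote the residue modulo $q$ in $\{0,\ldots,q-1\}$. By the choice of $i$,
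\begin{equation}\label{carry}
q\leq\bar a+\bar b+\bar c\leq 3\cdot 2^i+(2^i-1)=2q-1.
\end{equation}
Choose a rational $\eta$ with $0<\eta<1/(q(g+n))$. Give the points of $G$ the weight $1/q+\eta$ and those of $N-\{r\}$ the weight $\eta$, and choose $\omega_r$ so that the total is an integer. Then $H_\omega$ is invariant, and for $S\subset X-\{r\}$ we have
\[
\langle\omega(S)\rangle=\overline{|S\cap G|}/q+\eta|S|.
\]
The fractional parts for $I,J,K$ are therefore positive, and by (\ref{carry}) their sum lies strictly between $1$ and $2$. So the fourth is positive as well and the total is $2$, which gives $H_\omega\cdot C>0$. On the other hand
\[
\sum_{y\neq r}\langle\omega(u^{-1}(y))\rangle\leq\frac{1+2+\cdots+2^i}{q}+\eta(g+n)<1,
\]
so $\nu^*H_\omega=0$ by Lemma \ref{levelone}. This proves (ii).

\vskip 4pt
\noindent\textbf{2. The case $n=0$.} Put $k=2^{\ell-1}-1$, so that $g>2k$. By the first case, every $F$-divisor on $\M_{0,\ell}$ extends to an $S_k$-invariant $F$-divisor $D$ on $\M_{0,k+1}$. It remains to extend $D$ along the boundary restriction $\nu:\M_{0,k+1}\rightarrow\M_{0,g}$ that attaches a tail with $g-k$ points at the fixed point $r$.

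Write $D=D_f$, with $f(S)=\varphi(|S|)$ for $r\notin S$, and set $\varphi(t)=0$ for $t>k$. The cut function $f'(S)=\varphi(\min(|S|,g-|S|))$ on $G$ gives a class $D'$ satisfying (i), because $k<g/2$. If three parts of an $F$-curve $C$ have at most $k$ points in all, then $D'\cdot C$ is a value of $\partial f$, so it is nonnegative.

Otherwise let $c_1,\ldots,c_4$ be the sizes of the parts of $C$. We claim that
\[
\sum_{j=1}^4\min(1,c_j/k)>2.
\]
This is clear if at least two of the $c_j$ are $\geq k$. If exactly one is, the other three have sum greater than $k$. If none is, the left side is $g/k$.

We can thus choose rational numbers $0<\alpha_j<\min(1,c_j/k)$ with sum $2$. Give each point of the $j$-th part the weight $\alpha_j/c_j$. Then $H_\omega\cdot C>0$. All weights lie between $0$ and $1/k$, so any $k$ of them have sum less than $1$. By Lemma \ref{levelone}, $\nu^*H_{\sigma\omega}=0$ for every $\sigma\in S_g$. Hence $H=\sum_{\sigma}H_{\sigma\omega}$ satisfies (ii).

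\vskip 4pt
Finally, if $F(g,n)$ holds, the extensions just constructed are nef by Proposition \ref{bridge}. So are their pullbacks, which proves $F(0,n+\ell)$.
\hfill$\Box$

\vskip 6pt
\noindent\emph{Proof of the Corollary}.
One implication is Theorem \ref{extension}. By Lemma \ref{minsum} the listed genera satisfy $g<s(\ell(g)+1)$, so the other is (\ref{implication}) with $k=\ell(g)$.
\hfill$\Box$

\end{document}
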